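\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\T{{\mathbb T}}
\def\O{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\cK{{\mathcal K}}
\def\cD{{\mathcal D}}
\def\cA{{\mathcal A}}
\def\tY{{\widetilde Y}}
\def\Def{\operatorname{Def}}
\def\Aut{\operatorname{Aut}}
\def\Pic{\operatorname{Pic}}
\def\tr{\operatorname{tr}}
\newcommand\Gal[1]{{{#1}_{\operatorname{Gal}}}}

\begin{document}

\title[The moduli of Galois covers]{The moduli of Galois covers of generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth complex projective surface, in a sufficiently ample embedding. We prove that every small deformation of the Galois cover of a general projection of $X$ onto $\P^2$ is again a Galois cover. Thus Galois covers fill out irreducible components of the moduli space of surfaces of general type. In large degree this determines the components containing the simply connected surfaces of Moishezon and Teicher, and those containing the Galois covers of abelian surfaces.
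\end{abstract}

\maketitle

\section{Introduction}

Galois covers of generic projections are a basic source of surfaces of general type. Miyaoka \cite{Mi} used them to produce surfaces of positive index, and Moishezon and Teicher \cite{MoTe} found simply connected examples among them, against Bogomolov's watershed conjecture. Their fundamental groups have since been studied as invariants of components of the moduli space. See Amram, Teicher and Vishne \cite{ATV} for the square $\T\times\T$ of an elliptic curve, and Liedtke \cite{Li} for an arbitrary surface. Our subject is the components themselves.

Let $X$ be a smooth complex projective surface, $L$ a very ample line bundle, and $V\subset H^0(L)$ a general net, that is, a general subspace of dimension $3$. The net defines a generic projection $f\colon X\to\P^2$ of degree $n=L^2$. The Galois cover $\Gal X\subset X^n$ consists of the ordered fibres of $f$. The symmetric group $S_n$ acts on it with quotient $\P^2$. Deforming the triple $(X,L,V)$ deforms the cover, which gives a map of deformation spaces
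\begin{equation}\label{themap}
\Def(X,L,V)\longrightarrow\Def(\Gal X).
\end{equation}

The question is whether there are any other deformations. Such questions have been answered for bidouble covers by Catanese \cite{Ca}, for abelian covers by Pardini and Fantechi \cite{Pa,FP}, and for simple dihedral covers by Catanese and Perroni \cite{CP}, in each case under positivity or vanishing hypotheses. There the direct image of the structure sheaf is a sum of line bundles. For $\Gal X$ it involves a vector bundle for each irreducible representation of $S_n$, most of them of very large rank. Kharlamov and Kulikov \cite{KK} studied the automorphisms and the $S_n$-equivariant deformations of Galois covers of pluricanonical projections. This leaves open whether an arbitrary deformation keeps the action of $S_n$. It need not for curves, or for surfaces in $\P^3$ (Remark \ref{hyp}). As far as we know, the answer was not known even for the surfaces of \cite{MoTe}.

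Our main result (Theorem \ref{main}) is that \emph{the map \eqref{themap} is an isomorphism for every surface $X$, provided that $L$ is sufficiently ample}. Explicitly,
$$\Def(\Gal X)\cong\Def(X,L)\times(\C^r,0),\qquad r=3(h^0(L)-3)-\dim\Aut(X,L).$$
Hence Galois covers are dense in every irreducible component of the moduli space which passes through $\Gal X$. In large degree, the surfaces of Moishezon and Teicher fill out unirational components, and the Galois covers of $\T\times\T$ and its deformations fill out components of dimension $\frac32n-6$ (Corollary \ref{examples}).

The main tool is a Lefschetz theorem for the surface $\Gal X\subset X^n$ with coefficients in an arbitrary vector bundle on $X$ (Theorem \ref{lefschetz}). Our ampleness bound is not explicit. We also do not decide whether other irreducible components meet these along special nets.

\section{Overview of the method}

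We say that a statement holds for $L$ \emph{sufficiently ample} if there is an ample $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is nef. `General' refers to a dense Zariski open set, and $\P(U)$ is the space of lines in $U$.

A representation of $S_\nu$ is \emph{elementary} if each of its irreducible constituents is trivial or standard. Equivalently, it is spanned by vectors each of which is fixed by the stabilizer of some letter.

\subsection{Families of points}

A \emph{family} of degree $\nu$ over a scheme $\Pi$ is a closed subscheme $Z\subset\Pi\times X$, finite and flat of degree $\nu$ over $\Pi$, with curvilinear fibres. Locally on $\Pi$ we have $\O_Z=\O_\Pi[z]/(\chi)$ with $\chi$ monic. The \emph{closure} $Y(Z)$ is locally the spectrum of the splitting algebra
$$\O_\Pi[z_1,\dots,z_\nu]\Big/\Big(\text{coefficients of }\chi(z)-\prod(z-z_i)\Big).$$
This is the $S_\nu$-closure of \cite{BS}. It is independent of the generator $z$, commutes with base change, and is finite and flat of degree $\nu!$ over $\Pi$ \cite[Theorems 1 and 3]{BS}. Its quotients by $S_\nu$ and $S_{\nu-1}$ are $\Pi$ and $Z$.

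The closure has projections $p_i\colon Y(Z)\to X$. We write $x_i$ for the $i$th point, $\alpha(x_i)$ for $p_i^*\alpha$, and $F_1$ for $p_1^*F$, both on $Y(Z)$ and on $X^\nu$. If $\Pi$ is a projective space, $\O(1)$ also denotes the pullback of its hyperplane bundle.

If $Z$ contains $\Pi\times\{b\}$, we may choose $z$ to vanish there. The polynomial $\chi/z$ then defines the residual family $Z-b\subset Z$. The subscheme $\{x_i=b\}$ of $Y(Z)$ is isomorphic to $Y(Z-b)$.

\subsection{Good families}

Fix a vector bundle $F_0$ on $X$; in the application $F_0=T_X$. A bundle $F$ is \emph{admissible} if it is $\O_X$, $F_0$, or an extension of $F_0$ by $\O_X$. For a family over a projective space $\Pi$, consider the restriction maps
$$r^q\colon H^q(X^\nu,F_1)\to H^q(Y(Z),F_1).$$
By the K\"unneth formula,
\begin{equation}\label{kunneth}
H^1(X^\nu,F_1)=H^1(F)\oplus\bigoplus_{l=2}^\nu H^0(F)\otimes H^1(\O_X).
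\end{equation}
Define
$$\tr\colon H^0(F)\otimes H^1(\O_X)\to H^1(X^\nu,F_1),\qquad s\otimes\eta\mapsto s(x_1)\sum_{l=1}^\nu\eta(x_l).$$
Its image lies in $\ker r^1$, because $\sum\eta(x_l)$ is invariant and $H^1(\O_\Pi)=0$.

\begin{defn}
A family over a point, a line or a plane is \emph{good} if the following holds for every admissible $F$.
\begin{itemize}
\item Over a point, $r^0$ is injective.
\item Over a line, $r^0$ is bijective and $\ker r^1$ is the image of $\tr$.
\item Over a plane, $r^1$ is surjective.
\end{itemize}
\end{defn}

We want to show that the fibres of $f$ form a good family. In Section \ref{sec:bundle} we prove this for a different family, formed by the zero schemes of a net of sections of a rank two bundle. Its closure is a linear section of a variety of dimension $10$, on which vanishing theorems are available. The $2\times2$ minors of the three sections span a net in $H^0(L)$ with base points. In Section \ref{sec:base} we add these points to the family one at a time, and then pass to the general net by semicontinuity. Section \ref{sec:def} deals with deformations.

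\section{Zero schemes of a rank two bundle}\label{sec:bundle}

\subsection{Choosing the bundle}

Fix a very ample line bundle $A$. Dualizing a resolution of $F_0^*$ gives an exact sequence with locally free cokernels
\begin{equation}\label{res}
0\to F_0\to G^0\to\dots\to G^{10},
\end{equation}
where each $G^l$ is a sum of line bundles $A^a$ with $0\le a\le c$, for some $c$.

For a bundle $E$ and a subspace $W\subset H^0(E)$, put
$$I_W=\{([w],x):w(x)=0\}\subset\P(W)\times X.$$

\begin{lem}\label{positive}
There is an $m_0$ with the following property. Let $m\ge m_0$, let $D$ be an effective divisor, and put $E=A^{10m}\oplus A^{10m}(D)$. Then $\O(1)\boxtimes A^{-c}$ is ample on $I_W$ for a general $W\subset H^0(E)$ of dimension $11$.
\end{lem}

\begin{proof}
Ampleness is open in proper families, so it suffices to find one linear map $\C^{11}\to H^0(E)$ with this property. Take $w\mapsto(u(w),s\,v(w))$, where $s$ defines $D$ and $u,v\colon\C^{11}\to H^0(A^{10m})$ are linear. The incidence set is the union of
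$$I'=\{u(w)(x)=v(w)(x)=0\}\quad\text{and}\quad I''=\{x\in D,\ u(w)(x)=0\}.$$
Ampleness on $I'$ and on $I''$ are open conditions on $(u,v)$, so we may achieve them separately.

Pairs of ternary forms of degree $10$ with a common factor of degree $e$ have codimension at least $e(43-3e)/2\ge20$. So there is an $11$-dimensional space of pairs whose nonzero members have no common factor. Its incidence variety in $\P^{10}\times\P^2$ is finite over $\P^{10}$. Hence $\O(1,-\epsilon)$ is ample on it for all small $\epsilon$. Pull back by a finite map $X\to\P^2$ defined by sections of $A^m$. This settles $I'$ once $c/m$ is small.

For $I''$ argue in the same way with the space of binary forms of degree $10$, and a finite map $D\to\P^1$ defined by two sections of $A^m$. In both cases the bound on $\epsilon$ is independent of $m$ and $D$.
\end{proof}

Put $L_1=A^{10m}$, $L_2=L\otimes L_1^{-1}$ and $E=L_1\oplus L_2$. We take $m$ large, and then $L$ sufficiently ample. By Fujita's vanishing theorem \cite[1.4.35]{La}, Serre duality and Lemma \ref{positive}, we may assume the following.
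\begin{enumerate}
\item[$(C_1)$] $L_1$ and $L_2$ separate subschemes of length at most $20$.
\item[$(C_2)$] $H^0(F\otimes A^{12}\otimes E^*)=H^1(F\otimes A^{12}\otimes L^{-1})=0$ for admissible $F$.
\item[$(C_3)$] $L_2\otimes L_1^{-1}$ is very ample and $H^1(L_2\otimes L_1^{-1})=0$. Smooth curves in $|L_1|$ have genus $g\ge2$, and $n':=L_1\cdot L_2\ge2g+10$.
\item[$(C_4)$] $\O(1)\boxtimes A^{-c}$ is ample on $I_W$ for general $W$ of dimension $11$.
\item[$(C_5)$] $H^1(L)=0$, $K_X\otimes L$ is ample, and $n\ge20$.
\end{enumerate}

\subsection{Mild sections}

Let $U=H^0(E)$. For a finite set $\Sigma\subset X$ and $W\subset U$, let $W_\Sigma$ be the subspace of sections vanishing on $\Sigma$. The \emph{excess} of a finite scheme is its length minus the number of its points. A section is \emph{mild} if its zero scheme is finite, curvilinear, and of excess at most $2$. The zero schemes of mild sections form a family $\cZ$ of degree $n'$.

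A section which is not mild vanishes on a subscheme of one of four types: three double points, a double point and a curvilinear triple point, a curvilinear quadruple point, or the first neighbourhood of a point. These depend on $9,7,5,2$ parameters, and by $(C_1)$ impose $12,10,8,6$ conditions. So the sections which are not mild have codimension at least $3$ in $\P(U)$. The same count applies to $\P(U_\Sigma)$ for $|\Sigma|\le2$.

By $(C_1)$ the family $\cZ$ deforms the multiple points of each fibre independently and versally. Hence $Y(\cZ)$ is smooth, and so is its fibre $Y(\cZ-x)$ over a general point $x$.

For $|\Sigma|\le2$, the monodromy group of $\cZ-\Sigma$ over $\P(U_\Sigma)$ is the full symmetric group. Indeed it is doubly transitive, since the sections with two further marked zeros form a projective bundle over the space of pairs. A section with exactly one double zero, away from $\Sigma$, provides a transposition. The monodromy group stays the same on a general linear subspace of positive dimension.

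Now let $\Sigma$ be empty or a general point, and let $W'\subseteq U_\Sigma$ be a general subspace of dimension at least $4$. By Bertini's theorem, the closure of $\cZ-\Sigma$ over the mild locus of $\P(W')$ is smooth and irreducible. Let $\tY(W')$ be an equivariant smooth projective compactification, to which the maps to $\P(W')$ and $X$ extend.

A general line or plane $\Pi\subset\P(W')$ lies in the mild locus. Its preimage $Y_\Pi\subset\tY(W')$ is a complete intersection of sections of $\O(1)$. The Koszul complex gives the following principle, for a vector bundle $G$ on $\tY=\tY(W')$.
\begin{enumerate}
\item[$(*)$] If $H^i(G(-j))=0$ for all $j\ge1$ and $i<\dim\tY$, then the map $H^i(\tY,G)\to H^i(Y_\Pi,G)$ is bijective for $i<\dim\Pi$ and injective for $i=\dim\Pi$.
\end{enumerate}
Since $\O(1)$ is nef and big, this applies to $G=\O$ by the Kawamata--Viehweg theorem \cite[4.3.1]{La}.

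\subsection{Divisors on a curve}

The first component of a section of $E$ defines a curve, and the second a divisor on it. We begin by keeping the curve fixed.

\begin{lem}\label{curve}
Let $C$ be a smooth curve of genus $g\ge2$, and $\Lambda$ a line bundle of degree $\nu\ge2g+9$. Let $Y_C$ be the closure of the universal divisor over $|\Lambda|$, and $\tY_C$ an equivariant resolution. Then $H^1(\tY_C,\O)$ and $H^0(\tY_C,\O(1))$ are elementary.
\end{lem}

\begin{proof}
The variety $Y_C$ is a fibre of the flat map $u\colon C^\nu\to\Pic^\nu(C)$. Fix $o\in C$ and $e\in\{0,1\}$. The bundle $\O(eo)^{\boxtimes\nu}$ restricts to $\O(e)$ on $Y_C$.

Let $\cK$ be the complex on $\Pic^0(C)$ which computes $H^*(C,\O(eo)\otimes\alpha)$, formed with the Poincar\'e bundle. By the K\"unneth formula, the Fourier transform of $Ru_*\O(eo)^{\boxtimes\nu}$ is $\cK^{\otimes\nu}$, with $S_\nu$ permuting the factors. Mukai's inversion formula \cite[Theorem 2.2]{Mu} and base change give
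\begin{equation}\label{FM}
H^i(Y_C,\O(e))\cong\mathbb H^{i+g}(\Pic^0(C),\cK^{\otimes\nu}\otimes M)
\end{equation}
equivariantly, for a line bundle $M$.

We have $h^0(\O(eo)\otimes\alpha)\le1$, with equality only on a subset of codimension $g-e$. So $\cK$ is locally a complex $K^0\to K^1$ of free modules, with $K^0$ of rank at most $1$. The terms of $\cK^{\otimes\nu}$ in degrees $0$ and $1$ are then sums of trivial and permutation representations.

Let $\lambda$ be an irreducible representation which is not elementary. The $\lambda$-isotypic part of $\cK^{\otimes\nu}$ is locally a free complex $G^2\to G^3\to\cdots$, and its cohomology in degrees below $\nu$ is supported in codimension at least $g-e$. Suppose that its first nonzero cohomology sheaf is in degree $i<\nu$, and localize at an associated prime of this sheaf. The cokernel of $G^{i-1}\to G^i$ has depth $0$ and projective dimension at most $i-2$. The Auslander--Buchsbaum formula gives $i-2\ge g-e$. Thus there is no cohomology in degrees below $g+2-e$. By \eqref{FM}, $H^1(Y_C,\O)$ and $H^0(Y_C,\O(1))$ are elementary.

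Finally, $Y_C$ is Cohen--Macaulay, and is smooth over the divisors of excess at most $2$, hence outside codimension $3$. So it is normal, which settles $H^0$, and $H^1(Y_C,\O)=H^1(Y_C^{\rm sm},\O)$. By Kawamata--Viehweg vanishing, $H^1(\tY_C,\O)$ restricts injectively to the preimage of a general line, which lies in $Y_C^{\rm sm}$. Therefore it embeds in $H^1(Y_C^{\rm sm},\O)$.
\end{proof}

\begin{cor}\label{complete}
Let $\Sigma$ be empty or a general point. Then $H^1(\tY(W'),\O)$ is elementary for general $W'\subseteq U_\Sigma$ as above. Also $H^0(\tY(U),\O(1))$ is elementary.
\end{cor}

\begin{proof}
By $(*)$ for a general plane, we may assume $W'=U_\Sigma$. Let $a$ be a general section of $L_1$ vanishing on $\Sigma$, let $C=\{a=0\}$, and put $\Lambda=L_2|_C(-\Sigma)$. By $(C_3)$, the sections of $L_2$ vanishing on $\Sigma$ surject onto $H^0(\Lambda)$.

Consider the rational map from $\tY(U_\Sigma)$ to the projective space of the sections $a$. Its general fibre is equivariantly birational to the product of $Y_C$ and an affine space. This fibre is irreducible and the base is rational, so holomorphic $1$-forms restrict injectively to it. The first claim follows from Lemma \ref{curve} and Hodge symmetry.

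For the second claim, choose a linear splitting $s\colon H^0(\Lambda)\to H^0(L_2)$ and a nonzero linear form $\phi$ on $H^0(\Lambda)$. The map $t\mapsto(\phi(t)a,s(t))$ embeds $|\Lambda|$ linearly in $\P(U)$, and a birational copy of $Y_C$ lies over the image. These copies cover a dense subset of $\tY(U)$. An irreducible subrepresentation of $H^0(\tY(U),\O(1))$ which is not elementary would vanish on all of them, by Lemma \ref{curve}.
\end{proof}

\subsection{The first good families}

\begin{prop}\label{start}
\begin{enumerate}
\item[(a)] A finite curvilinear scheme is good if its support contains all but at most two of the zeros of a mild section.
\item[(b)] For a general point $b$ and a general line $\ell\subset\P(U_b)$, the family $\cZ|_\ell-b$ is good.
\item[(c)] For a general plane $\Pi\subset\P(U)$, the family $\cZ|_\Pi$ is good.
\item[(d)] For such a plane, $H^0(Y_\Pi,\O(1))=H^0(\Pi,\O(1))$.
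\end{enumerate}
\end{prop}

\begin{proof}
(a) A section $s\in H^0(F)$ in the kernel of $r^0$ vanishes on the support. Choose $0\ne t\in H^0(A^{12})$ vanishing to order at least $3$ at the omitted zeros and at the multiple zeros, at most four points in all. Then $st$ vanishes on the whole zero scheme. Its Koszul complex and $(C_2)$ give $st=0$.

For (b) and (c), let $W\subset U$ be general of dimension $11$, and let $\tY$ be $\tY(W_b)$ or $\tY(W)$ respectively. We may take $\ell$ general in $\P(W_b)$ and $\Pi$ general in $\P(W)$. The first point defines a map $\tY\to I_W$ which is generically finite onto its image. By $(C_4)$, the bundle $\O(j)\otimes p_1^*A^{-a}$ is nef and big for $j\ge1$ and $0\le a\le c$. Kawamata--Viehweg vanishing and \eqref{res} show that $(*)$ applies to $G=F_1$ for every admissible $F$. Moreover, the general fibre of $p_1\colon\tY\to X$ is irreducible by the statement on monodromy, so $p_{1*}\O=\O_X$.

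(b) By $(*)$ we have $H^0(Y_\ell,F_1)=H^0(\tY,F_1)=H^0(F)$. Also by $(*)$, a class $\alpha\in\ker r^1$ vanishes on $\tY$. Write $\alpha=(\theta,\psi_2,\psi_3,\dots)$ as in \eqref{kunneth}. Since $\dim W_b=9$, the map $\tY\to X^3$ given by any three of the points is surjective. So it is injective on the cohomology of vector bundles. Applying this to $\alpha-(l\,k)\alpha$ gives $\psi_l=\psi_k$. Now $\alpha-\tr\psi_2$ comes from the first factor and vanishes on $\tY$, so it is zero.

(c) By $(*)$, it suffices to show that $H^1(X^{n'},F_1)$ surjects onto $H^1(\tY,F_1)$. Put $k=\dim\tY-2$. By Koll\'ar's theorems, $R^kp_{1*}\omega_{\tY}=\omega_X$ \cite[Proposition 7.6]{K1}, and $Rp_{1*}\omega_{\tY}$ is the sum of its shifted cohomology sheaves \cite[Theorem 3.1]{K2}. Duality then gives
$$R^1p_{1*}\O\cong\mathcal Hom(R^{k-1}p_{1*}\omega_{\tY},\omega_X),$$
which is torsion free. Its general fibre $H^1(\tY(W_x),\O)$ is an elementary representation of $S_{n'-1}$, by Corollary \ref{complete}. By the Leray spectral sequence, so is $H^1(\tY,F_1)$.

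This space is therefore spanned by classes coming from the quotients $\tY/S_{n'-2}$, where $S_{n'-2}$ fixes the letter $1$ and one further letter $l$. Such a quotient has rational singularities, and is birational to $X^2\times\P^6$ over $X^2$, by means of $(x_1,x_l)$. So the cohomology of $F_1$ on it is that of $X^2$.

(d) Apply the Koszul complex of $Y_\Pi\subset\tY(U)$ to $\O(1)$. The cokernel of $H^0(\tY(U),\O(1))\to H^0(Y_\Pi,\O(1))$ is a subquotient of a sum of copies of $H^1(\tY(U),\O)$. By Corollary \ref{complete}, $H^0(Y_\Pi,\O(1))$ is elementary. So it is spanned by the pullbacks of $H^0(\cZ|_\Pi,\O(1))$. On $\Pi\times X$ we have the resolution
$$0\to\O(-1)\boxtimes L^{-1}\to\O\boxtimes E^*\to\O(1)\boxtimes\O\to\O_{\cZ|_\Pi}(1)\to0.$$
Since $H^1(E^*)=0$, it shows that $H^0(\cZ|_\Pi,\O(1))=H^0(\Pi,\O(1))$.
\end{proof}

\section{A net with base points}\label{sec:base}

\subsection{The degenerate net}\label{ss:net}

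Let $N\subset U$ be a general subspace of dimension $3$, and put $\Pi=\P(N)$ and $Z'=\cZ|_\Pi$. By transversality, $N$ generates $E$ outside a finite reduced scheme $B$, where the evaluation map has rank one. For $b\in B$, the sections vanishing at $b$ form a line $\ell_b\subset\Pi$.

These lines are distinct. Indeed, it is $6$ conditions for the map $N\to E_b\oplus E_{b'}$ to have rank at most one, while pairs of points have $4$ parameters.

The pairs $(N,b)$ with $\dim N_b=2$ form an irreducible variety of the same dimension as the Grassmannian. It dominates the variety of pairs consisting of a point $b$ and a line in $\P(U_b)$. We may therefore assume that every $(b,\ell_b)$ is general. So $Z'|_{\ell_b}-b$ is good, and a general section in $\ell_b$ has a simple zero at $b$. The Jacobian determinant at $b$ is then a nonzero quadratic form on $N_b$. Hence the sections in $\ell_b$ with a multiple zero at $b$ form a finite nonempty set.

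Consider $V_0=\bigwedge^2N\to H^0(L)$. The pencils in $V_0$ are the spaces $w\wedge N$ for $[w]\in\Pi$. Let $Z\subset\Pi\times X$ be the scheme of their base loci. Away from $\Pi\times B$ it equals $Z'$.

Near $b\in B$, choose a basis of $N$ and a frame of $E$ with
$$w_0=(1,0),\qquad w_1=(\alpha_1,t_1),\qquad w_2=(\alpha_2,t_2),$$
where $\alpha_i(b)=0$ and $t_1,t_2$ are local coordinates at $b$. For $w=\sum y_iw_i$ put $\phi=y_0+y_1\alpha_1+y_2\alpha_2$. The ideals of $Z'$ and $Z$ are
$$(y_1t_1+y_2t_2,\ \phi)\qquad\text{and}\qquad(y_1t_1+y_2t_2,\ \phi t_1,\ \phi t_2).$$
Off the line $\ell_b=\{y_0=0\}$, the function $\phi$ is a unit at $b$, and $Z$ is locally the constant section $b$. Near $\ell_b$ the first equation defines a smooth relative curve, with a coordinate $z$ vanishing at $b$. On this curve $Z'$ is $\phi=0$ and $Z$ is $z\phi=0$.

Thus $Z$ is a family containing $\Pi\times B$, and $Z'=Z-B$. The scheme $Z'\cap(\Pi\times\{b\})$ is the reduced line $\ell_b$. Since all the base loci are finite, $V_0$ embeds in $H^0(L)$.

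\subsection{Adding one point}

For the moment let $Z$ be any family of degree $\nu\ge5$ over a line or a plane $\Pi$, containing $\Pi\times\{b\}$. Put $\Pi_0=\Pi$ and $Z^{(1)}=Z-b$, and define inductively
$$\Pi_k=Z^{(k)}\cap(\Pi_{k-1}\times\{b\}),\qquad Z^{(k+1)}=Z^{(k)}|_{\Pi_k}-b.$$

\begin{prop}\label{add}
Assume that $Z^{(1)}$ is good. Then $Z$ is good in each of the following cases.
\begin{enumerate}
\item[(a)] $\Pi$ is a line, $\Pi_1$ is finite, and some fibre of $Z^{(2)}$ is good.
\item[(b)] $\Pi$ is a plane, $\Pi_1$ is a reduced line, $Z^{(2)}$ is good, $\Pi_2$ is finite, and some fibre of $Z^{(3)}$ is good.
\end{enumerate}
\end{prop}

\begin{proof}
For a set $I$ of letters, let $X_I\subset X^\nu$ and $Y_I\subset Y=Y(Z)$ be defined by $x_i=b$ for $i\in I$. Then $Y_I\cong Y(Z^{(|I|)})$. If $1\in I$ then $F_1$ is trivial on $X_I$, so the hypotheses apply to these strata too. Put
$$C^q_k=\bigoplus_{|I|=k}H^q(X_I,F_1),\qquad k\ge0,$$
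with the alternating restriction maps $d\colon C^q_k\to C^q_{k+1}$.

The complex $\bigoplus_qC^q_\bullet$ is the tensor product of $[H^*(F)\to F_b]$ with $\nu-1$ copies of $[H^*(\O_X)\to\C]$. The latter has cohomology only for $q\ge1$. Hence $C^0_\bullet$ and $C^1_\bullet$ are exact. The maps $\tr\colon C^0_k\otimes H^1(\O_X)\to C^1_k$ commute with $d$, and are injective for $k\le3$.

The map $\O_Y\to\bigoplus\O_{Y_i}$ is injective, since both sides are locally free over $\Pi$ and it is generically bijective.

(a) A section of $F_1$ on $Y$ restricts on the $Y_i$ to a unique element $\alpha\in C^0_1$. The element $d\alpha$ vanishes on the $Y_{ij}$, so it is zero because a fibre of $Z^{(2)}$ is good. By exactness, $\alpha$ comes from a unique element of $C^0_0$. Thus $r^0$ is bijective.

Let $\alpha\in\ker r^1$. Then $d\alpha=\tr\psi$ for some $\psi$, and $d\psi=0$ since $\tr$ is injective. Write $\psi=d\psi_0$. Then $d(\alpha-\tr\psi_0)=0$, so $\alpha=\tr\psi_0$.

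(b) Let $Q$ be the cokernel of $\O_Y\to\bigoplus\O_{Y_i}$. We claim that the difference map $Q\to\bigoplus\O_{Y_{ij}}$ is injective. As the cokernel of an injective map of vector bundles on a smooth surface, $Q$ has no nonzero subsheaf with finite support. So we may check the claim away from $\Pi_2$. There every point of $Y$ lies on at most two of the $Y_i$, and the claim is the Mayer--Vietoris sequence for two closed subschemes.

Let $\xi\in H^1(Y,F_1)$. Its restrictions to the $Y_i$ come from some $\alpha\in C^1_1$. Since $Z^{(2)}$ is good, $d\alpha=\tr\psi$. As before $\psi=d\psi'$, and then $\alpha-\tr\psi'=d\alpha_0$ with $\alpha_0\in C^1_0$. The class $\xi-r^1\alpha_0$ vanishes on every $Y_i$. So it is the coboundary of an element
$$\beta\in H^0(Q\otimes F_1)\subset\bigoplus H^0(Y_{ij},F_1)=C^0_2.$$
The alternating restriction of $\beta$ to each $Y_{ijk}$ is zero. Since a fibre of $Z^{(3)}$ is good, $d\beta=0$. Therefore $\beta\in dC^0_1$, its coboundary vanishes, and $\xi=r^1\alpha_0$.
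\end{proof}

\subsection{Adding all the points}

We return to the family $Z$ of Subsection \ref{ss:net}.

\begin{prop}\label{degenerate}
The family $Z$ is good, and $H^0(Y(Z),\O(1))$ is elementary.
\end{prop}

\begin{proof}
For $B'\subseteq B$ put $Z_{B'}=Z-(B\setminus B')$, so that $Z_\emptyset=Z'$ and $Z_B=Z$. All the fibres which occur below are good by Proposition \ref{start}(a).

Fix $b\in B$. For $B'\subseteq B\setminus\{b\}$, the family $Z_{B'}|_{\ell_b}-b$ is good. For $B'=\emptyset$ this is Proposition \ref{start}(b). When a point $b'$ is added, Proposition \ref{add}(a) applies, with $\Pi_1$ supported at the point $\ell_b\cap\ell_{b'}$.

Next, every $Z_{B'}$ is good. For $B'=\emptyset$ this is Proposition \ref{start}(c). When a point $b$ is added, Proposition \ref{add}(b) applies. Here $\Pi_1=\ell_b$, the family $Z^{(2)}$ is the one just considered, and $\Pi_2$ is supported on the finite nonempty set of sections with a multiple zero at $b$.

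For the second claim, note that $Y(Z)$ is the union of copies $Y_\iota$ of $Y(Z')$. They are indexed by the injections $\iota\colon B\to\{1,\dots,n\}$, and defined by $x_{\iota(b)}=b$. By Proposition \ref{start}(d), a section of $\O(1)$ is determined by linear forms $u_\iota$ on $\Pi$.

If $\iota$ and $\iota'$ differ only at $b$, then $Y_\iota\cap Y_{\iota'}$ surjects onto $\ell_b$. So $u_\iota-u_{\iota'}=\kappa h_b$, where $h_b$ is an equation of $\ell_b$ and $\kappa\in\C$. Now change both injections at another point $b'$, to a letter used by neither. Since $h_b$ and $h_{b'}$ are independent, going around the resulting square shows that $\kappa$ does not change. There are $n'\ge3$ unused letters, so such moves connect all the choices of the other values. Thus $\kappa=\kappa_b(\iota(b),\iota'(b))$, and $\kappa_b(i,j)+\kappa_b(j,k)=\kappa_b(i,k)$.

It follows that there are functions $\gamma_b$ on the set of letters with
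$$u_\iota=u+\sum_{b\in B}\gamma_b(\iota(b))\,h_b,$$
where $u$ is independent of $\iota$. Collections of this form constitute an elementary representation.
\end{proof}

\subsection{Back to the general net}

\begin{thm}\label{lefschetz}
Let $F_0$ be a vector bundle on $X$. Let $L$ be sufficiently ample, $V\subset H^0(L)$ a general net, and $F$ an admissible bundle, chosen before $V$. Then
\begin{enumerate}
\item[(a)] the map $H^1(X^n,p_i^*F)\to H^1(\Gal X,p_i^*F)$ is surjective for every $i$;
\item[(b)] $H^0(\Gal X,\O(1))=\sum_ip_i^*H^0(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
The nets all of whose pencils have finite curvilinear base schemes form an open subset of the Grassmannian, containing $V_0$. The closures of their families of base schemes form a flat projective family over this set. For a general net, the base schemes are the fibres of $f$ and the closure is $\Gal X$.

At $V_0$ the map in (a) is surjective, by Proposition \ref{degenerate}. The classes in its image extend to the total space. By cohomology and base change and Nakayama's lemma, they span $H^1$ of the nearby fibres. For (b), apply semicontinuity to each isotypic component. The space of sections is elementary, so it is spanned by the $p_i^*H^0(L)$.
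\end{proof}

\section{The deformations of the Galois cover}\label{sec:def}

From now on $F_0=T_X$, $L$ is sufficiently ample and $V$ is general. Write $Y=\Gal X$ and $\pi\colon Y\to\P^2$, and let $H=\pi^*\O(1)=p_i^*L$.

We recall the standard properties of generic projections, see \cite[Theorem 1.1]{CF} and \cite[Section 1]{Li}. The ramification curve of $f$ is smooth and irreducible, and maps birationally onto the branch curve $S$. The surface $Y$ is smooth and irreducible, and $\pi^*S=2\sum_{i<j}R_{ij}$, where $R_{ij}$ is the curve $\{x_i=x_j\}$.

The ramification curve has class $K_X+3L$. So by $(C_5)$, the curve $S$ has degree $d>2n$ and geometric genus at least $2$. In particular $K_Y\equiv(\frac d2-3)H$ is ample, and \emph{no nonzero vector field on $\P^2$ is tangent to $S$}.

\subsection{The projections to $X$}

\begin{prop}\label{proj}
For every $\xi\in H^1(Y,T_Y)$ and every $i$, the image of $\xi$ in $H^1(Y,p_i^*T_X)$ belongs to $p_i^*H^1(X,T_X)$.
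\end{prop}

If $H^0(T_X)=0$ or $H^1(\O_X)=0$, this is Theorem \ref{lefschetz}(a). The work below removes the remaining terms of \eqref{kunneth} in general.

\begin{proof}
Put $M=(H^0(L)/V)\otimes H^1(\O_X)$, and define
$$\mu_{il}\colon M\to H^1(Y,H),\qquad t\otimes\eta\mapsto t(x_i)\,\eta(x_l).$$
Since $H^1(L)=0$, these maps are well defined and $\mu_{ii}=0$. Their sum over either index is zero. Put $\mu'_{il}=\mu_{il}-\mu_{li}$.

We first show that $\mu'_{12}$ is injective. Let $\cA=f_*\O_X$. The map
$$a\wedge a'\mapsto a(x_1)a'(x_2)-a(x_2)a'(x_1)$$
sends $\bigwedge^2\cA$ onto the summand of $\pi_*\O_Y$ which is fixed by $S_{n-2}$ and odd under $(1\,2)$. The ranks agree, so it is an isomorphism onto this summand. Thus $\mu'_{12}(t\otimes\eta)$ is identified with $t\wedge\eta\in H^1((\bigwedge^2\cA)(1))$.

The trace of differential forms defines
$$\rho\colon\cA\to\Omega^1_{\P^2}\otimes H^0(\Omega^1_X)^*,\qquad\rho(a)(\gamma)=\operatorname{Tr}_f(a\gamma).$$
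It is bijective on $H^1$, by the hard Lefschetz theorem on $X$. Also $\rho(t)=0$ for $t\in H^0(\cA(1))$, because $\Omega^1_{\P^2}(1)$ has no sections. Apply $a\wedge a'\mapsto a\otimes\rho(a')-a'\otimes\rho(a)$. This sends $t\wedge\eta$ to the cup product of $t$ and $\rho(\eta)$. By the Euler sequence, the cup product with a generator of $H^1(\Omega^1_{\P^2})$ has kernel $V$ on $H^0(\cA(1))$. So $\mu'_{12}$ is injective.

Now let $\cD_L$ be the bundle of first order differential operators on $L$. It is an extension of $T_X$ by $\O_X$, hence admissible. The obstruction to lifting $\xi$ to $H^1(Y,\cD_H)$ is its cup product with $c_1(H)$. This vanishes, since $c_1(H)$ is a multiple of $c_1(K_Y)$. Let $\tilde\xi$ be a lift. By Theorem \ref{lefschetz}(a), its image in $H^1(Y,p_i^*\cD_L)$ has the form
$$\theta_i(x_i)+\sum_{l\ne i}\psi_{il}(x_i,x_l),\qquad\theta_i\in H^1(\cD_L),\quad\psi_{il}\in H^0(\cD_L)\otimes H^1(\O_X).$$
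Apply the operators to a section $s\in V$. The result $\tilde\xi s\in H^1(Y,H)$ does not depend on $i$, so
$$\sum_{l\ne1}\mu_{1l}(\psi_{1l}s)=\sum_{l\ne2}\mu_{2l}(\psi_{2l}s).$$

Antisymmetrize over the permutations of $\{1,3,4\}$. Only the terms $\mu_{13}$ and $\mu_{14}$ survive, and we find that $\mu'_{13}+\mu'_{34}+\mu'_{41}$ kills $v=(\psi_{13}-\psi_{14})s\in M$. By symmetry $\mu'_{12}+\mu'_{2l}+\mu'_{l1}$ kills $v$ for every $l$. Summing over $l$ gives $n\mu'_{12}(v)=0$, so $v=0$.

Thus $\psi_{13}-\psi_{14}$ involves only operators which preserve $V$. The symbol of such an operator descends to a vector field on $\P^2$ whose flow preserves $S$, so it is zero. The same applies to any choice of letters. Hence the symbol of $\psi_{il}$ is independent of $l\ne i$. The proposition follows, because $\sum_{l\ne i}\eta(x_l)=-\eta(x_i)$ on $Y$.
\end{proof}

\subsection{The branch curve}

Let $\Theta=H^0(X,f^*T_{\P^2})$. It contains $\Theta_0=H^0(T_{\P^2})$. By Theorem \ref{lefschetz}, both $H^0(Y,H)$ and $H^1(\O_Y)$ are elementary. The Euler sequence shows that $H^0(Y,\pi^*T_{\P^2})$ is elementary, that is,
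\begin{equation}\label{fields}
H^0(Y,\pi^*T_{\P^2})=\sum_lp_l^*\Theta.
\end{equation}

\begin{lem}\label{tangent}
Let $\beta\in\Theta$, and put $u_{lm}=\beta(x_l)-\beta(x_m)$. Suppose that $u_{lm}$ is tangent to $S$ at the general points of $R_{ij}$, for some distinct $i,j,l,m$. Then $\beta\in\Theta_0$.
\end{lem}

\begin{proof}
By symmetry the hypothesis holds for all distinct $i,j,l,m$. Since $n\ge20$, at least half of the pairs $\{i,j\}$ avoid any four given letters. The corresponding curves $R_{ij}$ have total $H$-degree at least $\frac d4H^2>3H^2$. So a section of $H^e$ with $e\le3$ which vanishes on them is zero. In particular, $u_{lm}\wedge u_{l'm'}\in H^0(H^3)$ is always zero.

Suppose that the $u_{lm}$ are nonzero. Generically they span an $S_n$-invariant line, which descends to a saturated subsheaf $\O(e)\subset T_{\P^2}$. Then $e\le1$. Since $u_{lm}$ is a section of $H^e$, also $e\ge0$. By the same degree count, $u_{lm}$ cannot vanish on all the $R_{ij}$ with $i,j\notin\{l,m\}$. Therefore $\O(e)$ is tangent to $S$, and its sections give nonzero vector fields tangent to $S$. This is impossible. So $\beta(x_l)$ is independent of $l$, and $\beta\in\Theta_0$.
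\end{proof}

\begin{prop}\label{trivial}
The group $S_n$ acts trivially on $H^1(Y,T_Y)$.
\end{prop}

\begin{proof}
Consider the normal sheaves of $\pi$ and $f$, defined by
$$0\to T_Y\to\pi^*T_{\P^2}\to N_\pi\to0,\qquad0\to T_X\to f^*T_{\P^2}\to N_f\to0.$$
At a general point of $R_{ij}$ the maps $p_i$ and $p_j$ are \'etale. There $N_\pi$, $p_i^*N_f$ and $p_j^*N_f$ all equal the pullback to $R_{ij}$ of the normal bundle of $S$.

Let $\xi\in H^1(T_Y)$. By Proposition \ref{proj}, its image in $H^1(p_i^*T_X)$ is $p_i^*\theta_i$ for some $\theta_i$. Hence its image in $H^1(\pi^*T_{\P^2})$ is fixed by the stabilizer of every letter. It is therefore invariant, and vanishes because $H^1(T_{\P^2})=0$. Since $p_i^*$ is injective, $\theta_i$ maps to zero in $H^1(f^*T_{\P^2})$. So
$$\xi=\partial\sigma,\quad\theta_i=\partial\sigma_i\qquad\text{with }\sigma\in H^0(N_\pi),\ \sigma_i\in H^0(N_f).$$

In $H^0(p_i^*N_f)$ the difference of $\sigma$ and $\sigma_i(x_i)$ has zero coboundary, so it lifts to a section $w_i$ of $\pi^*T_{\P^2}$. At the general points of $R_{ij}$ we get
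\begin{equation}\label{glue}
\sigma=\sigma_i(x_i)+w_i=\sigma_j(x_j)+w_j\qquad\text{in }N_\pi.
\end{equation}

By \eqref{fields}, $w_i=\sum_l\alpha_{il}(x_l)$ with $\alpha_{il}\in\Theta$. Apply $1-(l\,m)$ to the last equality in \eqref{glue}, for distinct $i,j,l,m$. It shows that $\beta=\alpha_{il}-\alpha_{im}-\alpha_{jl}+\alpha_{jm}$ satisfies the hypothesis of Lemma \ref{tangent}. So modulo $\Theta_0$, the difference $\alpha_{il}-\alpha_{im}$ is independent of $i\notin\{l,m\}$. These differences satisfy the cocycle relation, and so have the form $\beta_l-\beta_m$ with $\beta_l\in\Theta$.

Put $w=\sum_l\beta_l(x_l)$. For fixed $i$, the element $\alpha_{il}-\beta_l$ is independent of $l\ne i$ modulo $\Theta_0$. Since $\sum_l\gamma(x_l)\in\Theta_0$ for every $\gamma\in\Theta$, it follows that $w_i-w\in p_i^*\Theta$. Subtract the image of $w$ from $\sigma$, which does not change $\xi$, and absorb $w_i-w$ into $\sigma_i$. We may now assume that every $w_i$ is zero.

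Since $x_i=x_j$ on $R_{ij}$, Equation \eqref{glue} says that all the $\sigma_i$ define the same rational section of the normal bundle of $S$, and that $\sigma$ is generically its pullback. The sheaf $N_\pi$ has no nonzero sections with finite support. So $\sigma$ is invariant, and so is $\xi$.
\end{proof}

\subsection{The moduli space}

Let $\Aut(X,L)$ be the group of automorphisms of $X$ which preserve the isomorphism class of $L$.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective surface, $L$ a sufficiently ample line bundle, and $V\subset H^0(L)$ a general net. Then the map $\Def(X,L,V)\to\Def(\Gal X)$ is an isomorphism of possibly nonreduced germs. In particular, every small deformation of $\Gal X$ is the Galois cover of a generic projection of a deformation of $X$. Moreover,
$$\Def(\Gal X)\cong\Def(X,L)\times(\C^r,0),\qquad r=3(h^0(L)-3)-\dim\Aut(X,L).$$
\end{thm}

\begin{proof}
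Since $K_Y$ is ample, the Kuranishi family of $Y$ is universal, and $S_n$ acts on it. A finite group which acts trivially on the tangent space of a germ acts trivially on the germ. By Proposition \ref{trivial}, the action of $S_n$ therefore extends fibrewise to every small deformation $\mathcal Y$ of $Y$. The extension is unique, because $H^0(T_Y)=0$.

Taking invariants preserves flatness and commutes with base change. So $\mathcal Y/S_{n-1}\to\mathcal Y/S_n$ is a deformation of $f\colon X\to\P^2$. As $\P^2$ is rigid, this is the same as a deformation of $(X,L,V)$. The $n$ projections of $\mathcal Y$ to $\mathcal Y/S_{n-1}$ satisfy the equations of the splitting algebra over the \'etale locus, hence everywhere by flatness. They define a map from $\mathcal Y$ to the closure, which is an isomorphism on the central fibre, and so is an isomorphism. Conversely, a deformation of $f$ is recovered from its closure by taking these quotients. The two constructions are thus inverse to each other.

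Since $H^1(L)=0$, the sections of $L$ extend to every deformation of $(X,L)$. So $\Def(X,L,V)\to\Def(X,L)$ is smooth. Its relative tangent space is $\operatorname{Hom}(V,H^0(L)/V)$ modulo the Lie algebra of $\Aut(X,L)$. This algebra injects, as we saw in the proof of Proposition \ref{proj}.
\end{proof}

Near $[Y]$, the moduli space of surfaces of general type is the quotient of $\Def(Y)$ by the finite group $\Aut(Y)$. We obtain the following.

\begin{cor}\label{examples}
Under the hypotheses of Theorem \ref{main}, Galois covers of generic projections are dense in every irreducible component of the moduli space through $\Gal X$. In each of the following cases $\Gal X$ is unobstructed and lies on a unique component.
\begin{enumerate}
\item[(a)] $X=\P^1\times\P^1$ and $L=\O(a,b)$ with $a,b$ large. The component is unirational, of dimension $3(a+1)(b+1)-15$.
\item[(b)] $X=\P^2$ and $L=\O(k)$ with $k$ large. The component is unirational, of dimension $3\binom{k+2}2-17$.
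\item[(c)] $X$ is an abelian surface, such as $\T\times\T$. The component has dimension $\frac32n-6$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a) and (b) the pair $(X,L)$ is rigid, so the Grassmannian of nets dominates the component. The automorphism groups have dimensions $6$ and $8$. In (c), $\Def(X,L)$ is smooth of dimension $3$, the group $\Aut(X,L)$ is finite, and $h^0(L)=n/2$.
\end{proof}

For coprime $a$ and $b$, the surfaces in (a) are the simply connected surfaces of positive index of \cite{MoTe}. For other choices of $X$ the moduli space can be arbitrarily singular.

\begin{cor}
Up to smooth factors, every singularity defined over $\mathbb Q$ occurs on the deformation space of a surface of positive index with ample canonical class.
\end{cor}

\begin{proof}
By Vakil's theorem \cite{Va}, the singularity occurs on $\Def(X)$ for a surface $X$ with very ample canonical class. Take $L=K_X^k$ with $k$ large. Then $\Def(X,L)$ is smooth over $\Def(X)$, and $\Gal X$ has positive index \cite{Mi}. Apply Theorem \ref{main}.
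\end{proof}

\begin{rem}\label{hyp}
Some hypothesis beyond very ampleness is needed. Let $X\subset\P^3$ be the surface $z^n+a_1z^{n-1}+\dots+a_n=0$, where the $a_i$ are general ternary forms of degree $i$ and $n$ is large. Its Galois cover is given in $\P^{n+2}$ by $e_i(z_1,\dots,z_n)=(-1)^ia_i$, with $e_i$ the elementary symmetric polynomials. It deforms to a general complete intersection of degrees $1,2,\dots,n$, which has no such symmetry.
\end{rem}

\begin{rem}
For any generic projection, the only relations among the classes $\eta(x_i)\in H^1(\O_Y)$ are $\sum_i\eta(x_i)=0$. Indeed, a further relation would give, by symmetry, an $\eta\ne0$ with $\eta(x_1)=\eta(x_2)$, and this class would descend to $\P^2$. So the irregularity satisfies $q(\Gal X)\ge(n-1)q(X)$, with equality in the situation of Theorem \ref{lefschetz}. For the degree $18$ embedding of $\T\times\T$ the inequality gives $b_1\ge68$. The group obtained in the version of \cite{ATV} cited below has abelianization of rank at most $51$, so that computation appears to need a correction. We have made no use of it.
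\end{rem}

\begin{thebibliography}{MoTe}

\bibitem[ATV]{ATV} M.~Amram, M.~Teicher and U.~Vishne, \emph{The fundamental group of Galois cover of the surface $\T\times\T$}, arXiv preprint (2005), version of June 1, 2007.

\bibitem[BS]{BS} M.~Bhargava and M.~Satriano, \emph{On a notion of ``Galois closure'' for extensions of rings}, J. Eur. Math. Soc. \textbf{16} (2014), 1881--1913; arXiv:1006.2562.

\bibitem[Ca]{Ca} F.~Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. \textbf{19} (1984), 483--515.

\bibitem[CP]{CP} F.~Catanese and F.~Perroni, \emph{Dihedral Galois covers of algebraic varieties and the simple cases}, arXiv:1609.00905.

\bibitem[CF]{CF} C.~Ciliberto and F.~Flamini, \emph{On the branch curve of a general projection of a surface to a plane}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3457--3471.

\bibitem[FP]{FP} B.~Fantechi and R.~Pardini, \emph{Automorphisms and moduli spaces of varieties with ample canonical class via deformations of abelian covers}, Comm. Algebra \textbf{25} (1997), 1413--1441.

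\bibitem[KK]{KK} V.~Kharlamov and Vik.~Kulikov, \emph{Automorphisms of Galois coverings of generic $m$-canonical projections}, arXiv:0708.4381.

\bibitem[K1]{K1} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem[K2]{K2} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. \textbf{124} (1986), 171--202.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[Li]{Li} C.~Liedtke, \emph{Fundamental groups of Galois closures of generic projections}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2167--2188; arXiv:math/0505406.

\bibitem[Mi]{Mi} Y.~Miyaoka, \emph{Algebraic surfaces with positive indices}, in: Classification of Algebraic and Analytic Manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983, 281--301.

\bibitem[MoTe]{MoTe} B.~Moishezon and M.~Teicher, \emph{Simply-connected algebraic surfaces of positive index}, Invent. Math. \textbf{89} (1987), 601--643.

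\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Pa]{Pa} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Va]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
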